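# A short proof that free random variables minimize atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arizmendi, Cébron, Speicher and Yin proved that, among all tuples of normal variables with prescribed atoms, a free tuple gives every noncommutative rational expression the smallest possible atoms. We give a short proof that uses only the definition of freeness and the basic properties of the von Neumann rank. Its main step is an exact formula for the rank of a matrix whose block rows come from free algebras. The same argument proves their conjecture on $*$-rational expressions and extends the theorem to non-normal operators.

## 1. Introduction

Let $(\mathcal M,\tau)$ be a tracial $W^*$-probability space, that is, a von Neumann algebra with a faithful normal tracial state. Let $L^0(\mathcal M)$ be its $*$-algebra of affiliated operators. For $a\in L^0(\mathcal M)$, let $\operatorname{nul}a$ be the trace of the kernel projection of $a$, and put
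$$\operatorname{rk}a=1-\operatorname{nul}a,\qquad \mu^p_a=\sum_{\lambda\in\mathbb C}\operatorname{nul}(\lambda-a)\,\delta_\lambda .$$
If $a$ is normal, $\mu_a^p$ is the atomic part of its distribution $\mu_a$.

A *rational expression* is built from complex numbers and letters $x_1,\dots,x_d$ by sums, products and inverses. It is *defined* at a tuple if every inverse occurring in it exists in $L^0(\mathcal M)$.

**Theorem 1** (Arizmendi–Cébron–Speicher–Yin [1, Theorem 1.1]). *Let $X=(X_1,\dots,X_d)$ and $Y=(Y_1,\dots,Y_d)$ be tuples of normal variables in tracial $W^*$-probability spaces. Suppose that $X_1,\dots,X_d$ are $*$-free and that $\mu^p_{X_i}\le\mu^p_{Y_i}$ for all $i$. If a rational expression $R$ is defined at $Y$, then it is defined at $X$, and*
$$\operatorname{rk}R(X)\ge\operatorname{rk}R(Y),\qquad \mu^p_{R(X)}\le\mu^p_{R(Y)}.$$

### Previous work

The only earlier proof that I know is the one in [1]. It has four stages.

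1. Variables whose atoms have rational weights are modelled by matrices over the free skew field.
2. The inner rank in this model is identified with the von Neumann rank. This uses the theorem of Mai, Speicher and Yin [8] on tuples that maximize the Connes–Shlyakhtenko quantity $\Delta$. Maximality is checked using the free additivity of $\Delta$, together with derivations and dual systems for free compressions of Haar unitaries.
3. The $Y_i$ are embedded in a $\mathrm{II}_1$ factor, amplified and diagonalized, which makes them a specialization of the model.
4. Arbitrary weights are reached by approximation.

Before [1], Bercovici and Voiculescu [3] had determined the atoms of a sum of two free selfadjoint variables. Shlyakhtenko and Skoufranis [10] had restricted the weights of atoms of polynomials in free variables. Belinschi, Bercovici and Liu [2] had treated operator-valued sums by analytic subordination.

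### What is new

We prove Theorem 1 without any of these four stages. They are replaced by the following formula, which has a direct Hilbert space proof. Ranks of matrices are recalled in Section 2.

**Theorem 2** (rank formula). *Let $\mathcal M_1,\dots,\mathcal M_d$ be von Neumann subalgebras of $\mathcal M$. Let $A_i$ be an $m_i\times n$ matrix over $L^0(\mathcal M_i)$, and let $A$ be the matrix with block rows $A_1,\dots,A_d$. For every orthogonal projection $e\in\mathbb C^{n\times n}$,*
$$\operatorname{rk}A\le \operatorname{rk}(1-e)+\sum_{i=1}^d\operatorname{rk}(A_ie).\tag{1}$$
*If $\mathcal M_1,\dots,\mathcal M_d$ are free, then equality holds for some $e$.*

This explains Theorem 1. The right side of (1) depends only on the marginals, it bounds the rank for every joint distribution, and in the free case one of these bounds is attained.

Sections 3 and 4 contain the whole proof, and they allow unbounded variables. Section 5 gives consequences that go beyond [1]. Among them is the conjecture on $*$-rational expressions from [1, §1.1], which I have not seen proved elsewhere.

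### Sources of the ideas

Splitting a free product according to the last letter of a word is the idea behind the Fredholm module of a tree. Linnell [6] used that module for the Atiyah conjecture, and it was adapted to free probability in [10]. Finite-rank operators are also used to study kernels in [8], and by Sánchez-Peralta [9] to show that the strong Atiyah conjecture passes to free products of groups.

Compressing to the scalar support of a kernel appears in [2] and [8]. After such a compression, the case $d=2$ of Theorem 2 could also be extracted from [2, Theorem 3.5], whose proof uses operator-valued subordination and a noncommutative Julia–Carathéodory theorem. The shape of (1) recalls the matroid union theorem and the Fortin–Reutenauer formula for noncommutative rank [4].

Lemma 3 below is a form of the usual linearization trick (see [5]). Lemma 4 is the one-variable computation in [10, Lemma 2.2] and [2, Lemma 4.2]. We prove both lemmas. None of the results mentioned in this introduction is assumed.

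## 2. Conventions on rank

An $m\times n$ matrix $A$ over $L^0(\mathcal M)$ acts on columns in $L^2(\mathcal M)^n$. Let $k_A\in\mathcal M^{n\times n}$ be its kernel projection, and put
$$\operatorname{nul}A=(\operatorname{Tr}\otimes\tau)(k_A),\qquad \operatorname{rk}A=n-\operatorname{nul}A .$$
For scalar matrices this is the usual rank. The rank is unchanged if $\mathcal M$ is replaced by a von Neumann subalgebra with which the entries are affiliated.

We use the following textbook facts, which come from polar decomposition and the trace property (see [7, Chapters 1 and 8]).

* **(R1)** We have $\operatorname{rk}A^*=\operatorname{rk}A$, $\operatorname{rk}(AB)\le\min(\operatorname{rk}A,\operatorname{rk}B)$ and $\operatorname{rk}(A+B)\le\operatorname{rk}A+\operatorname{rk}B$. Rank is additive on block diagonal matrices.
* **(R2)** An element of $L^0(\mathcal M)$ is invertible if and only if it has rank $1$.
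* **(R3)** The *solution module* $\{v\in L^0(\mathcal M)^n:Av=0\}$ equals $k_AL^0(\mathcal M)^n$. Its isomorphism class as a right $L^0(\mathcal M)$-module determines $\operatorname{nul}A$.

For the last sentence of (R3), note that an isomorphism between the solution modules of $A$ and $B$, and its inverse, are given by matrices $S,T$ with $k_A=Tk_BS$ and $k_B=Sk_AT$. Then (R1) gives $\operatorname{nul}A=\operatorname{rk}k_A=\operatorname{rk}k_B=\operatorname{nul}B$.

Given subalgebras $\mathcal M_1,\dots,\mathcal M_d$, a *reduced word* is a product $a_1\cdots a_k$ with $k\ge1$, $a_r\in\mathcal M_{i_r}$, $\tau(a_r)=0$ and $i_r\ne i_{r+1}$. The subalgebras are *free* if every reduced word has trace zero. Variables, or tuples of variables, are $*$-free if the von Neumann algebras they generate are free. For bounded variables this is equivalent to freeness of the generated $*$-algebras [11].

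## 3. Proof of the rank formula

Inequality (1) follows from (R1) by writing $A=A(1-e)+Ae$ and splitting $Ae$ into its block rows.

Now let the $\mathcal M_i$ be free. We may assume that they generate $\mathcal M$. We may also assume that each $A_i$ is bounded, since replacing it by $(1+A_iA_i^*)^{-1}A_i$ changes no rank in (1).

Put $H=L^2(\mathcal M)$ and $\tau(\xi)=\langle\xi,1\rangle$ for $\xi\in H$. Maps defined on $H$, including $\tau$ and right multiplication by elements of $\mathcal M$, are applied to columns entry by entry. Since $\mathcal M$ is dense in $H$, for $\eta\in H^n$ we have
$$\tau(\eta x)=0\ \text{ for all }x\in\mathcal M\quad\Longrightarrow\quad\eta=0.\tag{2}$$

**Step 1: split $H$ by the last letter.** Let $H_i$ be the closed span of the reduced words whose last letter is in $\mathcal M_i$. If $w$ and $w'$ are reduced words ending in different algebras, then $w(w')^*$ is reduced, so $w\perp w'$. Every reduced word is also orthogonal to $1$.

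Write $a^\circ=a-\tau(a)$. For $a\in\mathcal M_j$ and a reduced word $w=a_1\cdots a_k$,
$$aw=\begin{cases}a^\circ w+\tau(a)\,w,& i_1\ne j,\\ (aa_1)^\circ a_2\cdots a_k+\tau(aa_1)\,a_2\cdots a_k,& i_1=j.\end{cases}$$
Hence $1$ and the reduced words span the algebra generated by the $\mathcal M_j$, and
$$H=\mathbb C1\oplus H_1\oplus\dots\oplus H_d .$$
Let $P_0,P_1,\dots,P_d$ be the corresponding orthogonal projections, so that $P_0\xi=\tau(\xi)1$. The formula for $aw$ also shows that $\mathcal M_jH_i\subseteq H_i$ for $j\ne i$. Since $\mathcal M_j$ is closed under adjoints,
$$P_i\text{ commutes with left multiplication by }\mathcal M_j\qquad(i,j\ge1,\ i\ne j).\tag{3}$$

**Step 2: choose $e$.** Let $K=\ker A\subseteq H^n$, and let $e$ be the orthogonal projection onto the subspace
$$E=\tau(K)\subseteq\mathbb C^n .$$
If $\xi\in K$ and $x\in\mathcal M$, then $\xi x\in K$, so $\tau((1-e)\xi x)=(1-e)\tau(\xi x)=0$. By (2), $e\xi=\xi$. Therefore $\ker(Ae)=K\oplus(1-e)H^n$, and
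$$\operatorname{rk}A=\operatorname{rk}(1-e)+\operatorname{rk}(Ae).\tag{4}$$

**Step 3: the block rows of $Ae$ are independent.** Let $\eta_j=eA_j^*\zeta_j$ with $\zeta_j\in H^{m_j}$, and suppose that $\eta_1+\dots+\eta_d=0$. We claim that every $\eta_j$ is zero.

Let $\xi\in K$. Then $A_je\xi=A_j\xi=0$, so $\langle\xi,\eta_j\rangle=0$. For $i\ge1$ and $j\ne i$, (3) gives
$$\langle P_i\xi,\eta_j\rangle=\langle A_jeP_i\xi,\zeta_j\rangle=\langle P_iA_je\xi,\zeta_j\rangle=0 .$$
Since $\eta_i=-\sum_{j\ne i}\eta_j$, we get $\langle P_i\xi,\eta_i\rangle=0$ as well. Thus, for every $j$,
$$\langle\tau(\xi),\tau(\eta_j)\rangle_{\mathbb C^n}=\langle P_0\xi,\eta_j\rangle=\langle\xi,\eta_j\rangle-\sum_{i=1}^d\langle P_i\xi,\eta_j\rangle=0 .$$
So $\tau(\eta_j)$ is orthogonal to $E$. It also lies in $E$, because $\eta_j=e\eta_j$. Hence $\tau(\eta_j)=0$.

The same argument applies to $\zeta_1x,\dots,\zeta_dx$ for any $x\in\mathcal M$, and gives $\tau(\eta_jx)=0$. By (2), $\eta_j=0$, as claimed.

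The claim says that $(Ae)^*=(eA_1^*\ \cdots\ eA_d^*)$ has the same kernel as $\operatorname{diag}(eA_1^*,\dots,eA_d^*)$. By (R1), $\operatorname{rk}(Ae)=\sum_j\operatorname{rk}(A_je)$. Together with (4), this is equality in (1). $\qquad\blacksquare$

## 4. Proof of Theorem 1

A *pencil* is a rectangular matrix whose entries are polynomials of degree at most one in the letters.

**Lemma 3.** *Let $R$ be a rational expression, or a matrix of rational expressions. There is a pencil $L$, each row of which involves at most one letter, such that*
$$\operatorname{nul}R(Z)=\operatorname{nul}L(Z)$$
*for every tuple $Z$, over any $L^0(\mathcal M)$, at which $R$ is defined.*

*Proof.* We introduce an unknown for each intermediate result in the computation of $v=Ru$. Precisely, define a homogeneous linear system $S_R(u,v)$ recursively as follows, always using fresh auxiliary unknowns.

| $R$ | $S_R(u,v)$ |
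|---|---|
| a scalar or a letter $c$ | $v=cu$ |
| $R_1+R_2$ | $S_{R_1}(u,w_1),\quad S_{R_2}(u,w_2),\quad v=w_1+w_2$ |
| $R_1R_2$ | $S_{R_2}(u,w),\quad S_{R_1}(w,v)$ |
| $R_1^{-1}$ | $S_{R_1}(v,u)$ |

Each equation involves at most one letter. Substitute a tuple $Z$ at which $R$ is defined, and fix $u,v\in L^0(\mathcal M)$. By induction on $R$, the system can be solved for the auxiliary unknowns if and only if $v=R(Z)u$, and the solution is then unique.

Add the equation $v=0$, and let $L$ be the coefficient matrix of the resulting system. For a matrix $R=(R_{st})$, use instead all the systems $S_{R_{st}}(u_t,v_{st})$ and the equations $\sum_tv_{st}=0$. In both cases, projection onto the $u$-coordinates is an isomorphism from the solution module of $L(Z)$ onto that of $R(Z)$. Now apply (R3). $\qquad\blacksquare$

**Lemma 4.** *If $a$ and $b$ are normal and $\mu_a^p\le\mu_b^p$, then $\operatorname{rk}F(a)\ge\operatorname{rk}F(b)$ for every pencil $F$ in one letter.*

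*Proof.* Let $r=\max_{z\in\mathbb C}\operatorname{rk}F(z)$. A nonzero $r\times r$ minor has finitely many roots, so $\operatorname{rk}F(z)=r$ for all but finitely many $z$. Identify $W^*(a)$ with $L^\infty(\mu_a)$. The kernel projection of $F(a)$ is then computed pointwise, so
$$\operatorname{rk}F(a)=\int\operatorname{rk}F(z)\,d\mu_a(z)=r-\sum_{z}\bigl(r-\operatorname{rk}F(z)\bigr)\,\mu_a(\{z\}).\tag{5}$$
The same formula holds for $b$, and the coefficients $r-\operatorname{rk}F(z)$ are nonnegative. $\qquad\blacksquare$

**Proof of Theorem 1.** Suppose first that $R$ is defined at both $X$ and $Y$. Take $L$ from Lemma 3 and sort its rows into blocks $L_1(x_1),\dots,L_d(x_d)$. Constant rows may go in any block, and an empty block is given a zero row.

The matrices $L_i(X_i)$ come from free algebras, so Theorem 2 provides a scalar projection $e$ for which (1) is an equality. Then
$$\begin{aligned}\operatorname{rk}L(X)&=\operatorname{rk}(1-e)+\sum_i\operatorname{rk}\bigl(L_i(X_i)e\bigr)\\&\ge\operatorname{rk}(1-e)+\sum_i\operatorname{rk}\bigl(L_i(Y_i)e\bigr)\ \ge\ \operatorname{rk}L(Y).\end{aligned}\tag{6}$$
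The first inequality is Lemma 4 for the pencils $L_ie$. The second is (1), which needs no freeness. By Lemma 3, $\operatorname{rk}R(X)\ge\operatorname{rk}R(Y)$.

Next we show, by induction on $R$, that $R$ is defined at $X$ whenever it is defined at $Y$. Only the case $R=Q^{-1}$ needs an argument. Here $Q(Y)$ is invertible, and $Q(X)$ is defined by induction. The inequality just proved gives $\operatorname{rk}Q(X)\ge\operatorname{rk}Q(Y)=1$, so $Q(X)$ is invertible by (R2).

Finally, the rank inequality for the expressions $\lambda-R$, $\lambda\in\mathbb C$, gives $\mu^p_{R(X)}\le\mu^p_{R(Y)}$. $\qquad\blacksquare$

The proof applies unchanged to matrices of rational expressions, so it covers the matrix version [1, Theorem 5.1]. If both tuples are $*$-free and $\mu^p_{X_i}=\mu^p_{Y_i}$ for all $i$, applying Theorem 1 in both directions gives equality of ranks, which is [1, Theorem 1.2].

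## 5. Further consequences

Normality was used only in Lemma 4. Assuming the conclusion of that lemma instead gives a more general statement.

**Theorem 5.** *Let $X_1,\dots,X_d$ be $*$-free finite tuples over $L^0(\mathcal M)$. Let $Y_1,\dots,Y_d$ be tuples of the same respective lengths over $L^0(\mathcal N)$, where $\mathcal N$ is also tracial. Suppose that*
$$\operatorname{rk}F(X_i)\ge\operatorname{rk}F(Y_i)\quad\text{for every }i\text{ and every pencil }F.$$
*Then every matrix $R$ of rational expressions that is defined at $Y=(Y_1,\dots,Y_d)$ is defined at $X=(X_1,\dots,X_d)$, and $\operatorname{rk}R(X)\ge\operatorname{rk}R(Y)$.*

*Proof.* Repeat the proof of Theorem 1, putting a row of $L$ in the block $L_i$ when its letter belongs to the $i$-th tuple. The first inequality in (6) now holds by hypothesis. $\qquad\blacksquare$

Our first application proves the conjecture in [1, §1.1], without assuming normality.

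**Corollary 6.** *Let $X_1,\dots,X_d\in\mathcal M$ be $*$-free, and let $Y_i\in\mathcal N$ have the same $*$-distribution as $X_i$ for each $i$. If a rational expression $R$ in the variables and their adjoints is defined at $Y$, then it is defined at $X$, and*
$$\operatorname{rk}R(X,X^*)\ge\operatorname{rk}R(Y,Y^*),\qquad\mu^p_{R(X,X^*)}\le\mu^p_{R(Y,Y^*)}.$$

*Proof.* The map $X_i\mapsto Y_i$ extends to a trace-preserving isomorphism $W^*(X_i)\to W^*(Y_i)$. Hence $\operatorname{rk}F(X_i,X_i^*)=\operatorname{rk}F(Y_i,Y_i^*)$ for every pencil $F$. Apply Theorem 5 to the pairs $(X_i,X_i^*)$ and $(Y_i,Y_i^*)$, and to the expressions $R$ and $\lambda-R$. $\qquad\blacksquare$

The second application identifies the exact hypothesis needed in Theorem 1.

**Corollary 7.** *Let $X_1,\dots,X_d\in L^0(\mathcal M)$ be $*$-free, and let $Y_1,\dots,Y_d\in L^0(\mathcal N)$. None of them need be normal. The conclusion of Theorem 1 holds for all $R$ if and only if*
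$$\operatorname{nul}\bigl((X_i-\lambda)^k\bigr)\le\operatorname{nul}\bigl((Y_i-\lambda)^k\bigr)\quad\text{for all }i,\ \lambda\in\mathbb C,\ k\ge1.\tag{7}$$

*Proof.* For necessity, take $R=(x_i-\lambda)^k$.

For sufficiency, we check the hypothesis of Theorem 5. By the Smith normal form, a pencil in one letter becomes diagonal after multiplication on both sides by invertible matrices over $\mathbb C[x]$. So it is enough to show that $\operatorname{nul}f(X_i)\le\operatorname{nul}f(Y_i)$ for $f\in\mathbb C[x]$.

This is clear for constant $f$. Otherwise write $f=c\prod_\lambda(x-\lambda)^{k_\lambda}$ with distinct roots $\lambda$. For any operator $a$, Bézout's identity shows that the solution module of $f(a)$ is the direct sum of those of the $(a-\lambda)^{k_\lambda}$. By (R1) and (R3),
$$\operatorname{nul}f(a)=\sum_\lambda\operatorname{nul}\bigl((a-\lambda)^{k_\lambda}\bigr).$$
Now apply (7). $\qquad\blacksquare$

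The last application is an Atiyah property for arbitrary weights. In [1, §4.2] it is proved for rational weights, and deduced from [2] for two selfadjoint variables. The authors note there that their approximation method does not give it for irrational weights.

**Corollary 8.** *Let $X_1,\dots,X_d$ be $*$-free and normal. Let $\Gamma\subseteq\mathbb R$ be the additive group generated by $1$ and the weights of their atoms. Then $\operatorname{rk}R(X)\in\Gamma$ for every matrix $R$ of rational expressions defined at $X$.*

*Proof.* By Lemma 3 and the first line of (6), $\operatorname{rk}R(X)$ differs by an integer from $\sum_i\operatorname{rk}(L_i(X_i)e)$. Each summand lies in $\Gamma$ by (5), where the sum is finite. $\qquad\blacksquare$
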